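\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[left=2.7cm,right=2.7cm,top=3cm,bottom=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\n}{\nabla}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks

\title[Sharp second order regularity]{Sharp second order regularity for the degenerate $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Dirichlet problem for $-\Delta_pu=f$ in a bounded smooth domain of $\R^n$. For $2<p\le3$ and $f\in W^{1,r_0}$, $r_0>n$, we show that $D^2u$ lies in weak $L^{(p-1)/(p-2)}$ up to the boundary. No smallness of $p-2$ and no condition on the critical points is required. The exponent is optimal, and for $p>3$ even $W^{2,1}$ regularity fails. For $2<p<3$ we also prove the Calder\'on--Zygmund inequality
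$\|u\|_{W^{2,q}}^{p-1}\le C\|f\|_{W^{p-2,\,q/(p-1)}}$ for $p-1<q<\frac{p-1}{p-2}$, in which neither index on the right can be lowered. An analogue for powers of the gradient holds for every $p>2$. The proofs use the recent interior $C^{1,\alpha}$ estimates of Lee and Oh.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and results}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded smooth domain and let $p>1$. Our subject is the integrability of the Hessian of the solution of
\begin{equation}\label{EQ}
\begin{cases}
-\Delta_pu=f&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega.
\end{cases}
\end{equation}
Given $f\in L^1(\Omega)$, a weak solution is a function $u\in W^{1,p}_0(\Omega)$ satisfying
\[
\int_\Omega|\n u|^{p-2}\n u\cdot\n\psi=\int_\Omega f\psi
\qquad\text{for every }\psi\in W^{1,p}_0(\Omega)\cap L^\infty(\Omega).
\]
If $f$ is bounded, $\n u$ is H\"older continuous on $\overline\Omega$ by \cite{Di,To,Li}. The difficulty with second derivatives comes from the critical set $Z_u=\{\n u=0\}$.

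For $1<p<3$ and a sufficiently regular source, the weighted estimates of Damascelli and Sciunzi \cite{DS} give $u\in W^{2,2}_{\rm loc}$. See also \cite{Ce,Mi}, and \cite{CM,MMS} for $L^2$ estimates up to the boundary. Larger exponents were reached by Mercuri, Riey and Sciunzi \cite{MRS}. For $p>2$, $q\ge2$ and $f\in W^{1,r_0}(\Omega)$ with $r_0>n$, their main theorem gives $u\in W^{2,q}(\Omega)$ under the three conditions
\begin{equation}\label{MRS}
q<\frac{p-1}{p-2},\qquad |p-2|\,C(n,q)<1,\qquad Z_u\cap\partial\Omega=\emptyset .
\end{equation}
Here $C(n,q)$ is the Calder\'on--Zygmund constant of the Laplacian. For $p\le2$ they take $f$ continuous and omit the first condition. The second condition is still present in later interior results, see \cite{IV}.

We do not regard $\Delta_p$ as a perturbation of $\Delta$. We start instead from the interior $C^{1,1/(p-1)}$ estimate, proved in the plane in \cite{ATU} and in all dimensions in a recent, partly computer-assisted preprint of Lee and Oh \cite{LO}. Their result is stated as Theorem \ref{LO} below, and our positive results for $p>2$ depend on it. It leads to two bounds near the critical set.

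\begin{proposition}\label{two}
Let $p>2$, let $f\in W^{1,r_0}(\Omega)$ with $r_0>n$, and let $u$ solve \eqref{EQ}. There is a constant $C$ such that, for all $t>0$,
\begin{equation}\label{twoest}
|\n u|^{p-2}|D^2u|\le C\ \text{ in }\Omega\setminus Z_u,
\qquad
\int_{\{0<|\n u|<t\}}|\n u|^{p-2}|D^2u|^2\le Ct .
\end{equation}
\end{proposition}

From these bounds and their proof we obtain the first main result. It removes the second and third conditions in \eqref{MRS} and reaches the endpoint of the first.

\begin{theorem}\label{main1}
Let $2<p\le3$, let $f\in W^{1,r_0}(\Omega)$ with $r_0>n$, and let $u$ solve \eqref{EQ}. Then $u\in W^{2,q}(\Omega)$ for every $1\le q<\frac{p-1}{p-2}$, and
\[
\sup_{\lambda>0}\ \lambda^{\frac{p-1}{p-2}}\,\big|\{x\in\Omega:|D^2u(x)|>\lambda\}\big|<\infty .
\]
\end{theorem}

For example, let $u\in W^{1,p}_0(\Omega)$ be a bounded solution of $-\Delta_pu=h(x,u)$, with $2<p\le3$ and $h$ locally Lipschitz on $\overline\Omega\times\R$. Then $h(\cdot,u)$ is Lipschitz and Theorem \ref{main1} applies. Hence the hypotheses of \cite{MRS} on the sign and the vanishing order of an autonomous nonlinearity are not needed. In particular, all Dirichlet eigenfunctions are covered.

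A full derivative of $f$ is more than scaling asks for. The natural condition for $D^2u\in L^q$ is that $f$ have $p-2$ derivatives in $L^{q/(p-1)}$. Our second main result shows that this condition suffices. In order to include every $p>2$, we state it for the powers
\[
V_\theta(\xi)=|\xi|^{\theta-1}\xi .
\]

\begin{theorem}\label{main2}
Let $p>2$, $\theta\ge1$ and $\frac{p-1}2<\theta<p-1$. Let
\[
s=\frac{p-1}{\theta}-1\in(0,1),\qquad 1<r<\frac1s,\qquad q=(1+s)r .
\]
If $f\in W^{s,r}(\Omega)$ and $u$ solves \eqref{EQ}, then
\begin{equation}\label{CZ}
\|V_\theta(\n u)\|_{W^{1,q}(\Omega)}\le C\,\|f\|_{W^{s,r}(\Omega)}^{\theta/(p-1)},
\qquad C=C(p,\theta,r,\Omega).
\end{equation}
In particular, if $2<p<3$ and $p-1<q<\frac{p-1}{p-2}$, then
\[
\|u\|_{W^{2,q}(\Omega)}^{\,p-1}\le C\,\|f\|_{W^{p-2,\frac q{p-1}}(\Omega)} .
\]
\end{theorem}

If $f\notin W^{-1,p'}(\Omega)$, the proof gives \eqref{CZ} for the solution obtained as a limit of solutions with smooth data.

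The closest earlier results known to us are local and concern $\theta=p/2$, $q=2$. Brasco and Santambrogio \cite{BS} assume $f\in W^{\sigma,p'}$ with $\sigma>\frac{p-2}p$, and \cite{AGP} assumes $f\in B^{(p-2)/p}_{p',1}$. In this case Theorem \ref{main2} allows the larger space $W^{(p-2)/p,p'}$, and for $\theta=p/2$ it extends to exponents up to $\frac{2(p-1)}{p-2}$, excluded. The limit case $\theta=p-1$, $s=0$, which we do not treat, is the subject of \cite{CM,DKM}.

The restrictions in the two theorems are necessary in the following sense.

\begin{proposition}\label{sharp}
Let $p>2$, $1\le\theta<p-1$ and $s=\frac{p-1}\theta-1$.
\begin{itemize}
\item[(i)] If $\Omega$ is an annulus and $f\equiv1$, then $V_\theta(\n u)\notin W^{1,1+1/s}(\Omega)$. For $\theta=1$ this exponent is $\frac{p-1}{p-2}$.
\item[(ii)] If $0<\sigma\le1$ and $\sigma<s$, there is $f\in C^{0,\sigma}_c(\Omega)$ with $V_\theta(\n u)\notin W^{1,1}(\Omega)$. In particular, for $p>3$ there is a Lipschitz source with $u\notin W^{2,1}(\Omega)$.
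\item[(iii)] In the setting of Theorem \ref{main2}, for each $1\le r_1<r$ there is a bounded $f\in W^{s,r_1}(\Omega)$ with $V_\theta(\n u)\notin W^{1,q}(\Omega)$.
\end{itemize}
\end{proposition}

For $1<p<2$ one expects $u\in W^{2,q}(\Omega)$ for every finite $q$. We do not prove this in all dimensions. We reduce it to an interior estimate for $p$-harmonic functions.

\begin{proposition}\label{sing}
Let $1<p<2$. Suppose that every $p$-harmonic function $v$ in $B_2\subset\R^n$ satisfies
\begin{equation}\label{H}
\|D^2v\|_{L^\infty(B_1)}\le C(n,p)\Big(\fint_{B_2}|\n v-(\n v)_{B_2}|^p\Big)^{1/p}.
\end{equation}
Then, for $f\in L^\infty(\Omega)$, the solution of \eqref{EQ} belongs to $W^{2,q}(\Omega)$ for all $q<\infty$.
\end{proposition}

Behn, Diening and Nowak \cite[Theorem 1.2]{BDN} prove \eqref{H} in several cases, including $n=3$ and $4/3\le p<2$. In dimension three, the last two conditions in \eqref{MRS} can therefore be dropped for all $4/3\le p\le3$.

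\subsection{Related questions}
The following points are not settled here.
\begin{itemize}
\item[] A) The validity of \eqref{H} for all $n$ and $1<p<2$. It is closely related to \cite[Conjecture 1.1(a)]{BDN}.
\item[] B) The case $\theta=1$, $p>3$ of \eqref{CZ}, where more than one derivative of $f$ is needed.
\item[] C) The least regularity of $\partial\Omega$ under which \eqref{CZ} holds.
\end{itemize}

\subsection{Organization of the paper}
Section \ref{prel} contains comparison estimates and the proof of Proposition \ref{two}. Theorem \ref{main1} follows in Section \ref{pf1}. Section \ref{frac} gives separate estimates for balls where the gradient is nearly constant, balls where it is not, and balls near $\partial\Omega$. They are summed in Section \ref{pf2} to give Theorem \ref{main2}. The last section proves Propositions \ref{sharp} and \ref{sing}.

\subsection{Notation}
\begin{itemize}
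\item $m=p-1$, so that $1+s=m/\theta$, and $d(x)=\operatorname{dist}(x,\partial\Omega)$.
\item $(g)_B=\fint_Bg$ is the mean value of $g$. The ball $tB$ is concentric with $B$ and has $t$ times its radius.
\item $\|f\|_{W^{s,r}}^r=\|f\|_{L^r}^r+\iint|f(x)-f(y)|^r|x-y|^{-n-sr}\,dx\,dy$.
\item For a function $v$ we put $U_v=V_\theta(\n v)$ and
\[
\Lambda(v,B)=\fint_B|U_v|,\qquad E(v,B)=\fint_B|U_v-(U_v)_B| .
\]
We use freely that $E\le2\fint_B|U_v-\xi|$ for every vector $\xi$, that $\fint_B\big||U_v|-\Lambda\big|\le2E$, and consequently that
\begin{equation}\label{cheb}
|B\cap\{|U_v|<\Lambda/2\}|\le4|B|\,E/\Lambda .
\end{equation}
\item $c$ and $C$ are positive constants that may change from line to line.
\end{itemize}

\section{Preliminaries}\label{prel}

Unless otherwise stated, $p>2$ and $1\le\theta<m$. We shall often use the following fact. If a continuous field $U$ is locally $W^{1,q}$ in $\{U\ne0\}$ and $DU\in L^q(\{U\neq0\})$, then its weak derivative exists in the whole domain and is $DU$ extended by zero. To see this, let $\e\to0$ in $(1-\e/|U|)_+U$.

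\subsection{Reflection at the boundary}\label{refl}
This subsection is valid for all $p>1$. We consider equations
\begin{equation}\label{var}
-\dv\mathcal A(x,\n u)=f,\qquad
\mathcal A(x,\xi)=(A(x)\xi\cdot\xi)^{\frac{p-2}2}A(x)\xi,
\end{equation}
where $A$ is symmetric, uniformly positive definite and Lipschitz. Then
\begin{equation}\label{struct}
\begin{gathered}
(\mathcal A(x,\xi)-\mathcal A(x,\eta))\cdot(\xi-\eta)\ge c(|\xi|+|\eta|)^{p-2}|\xi-\eta|^2,\\
|\mathcal A(x,\xi)-\mathcal A(y,\xi)|\le C|x-y||\xi|^{m}.
\end{gathered}
\end{equation}

Near a boundary point choose normal coordinates $x=\Phi(y',y_n)$, with $y_n=d(x)$. The metric $g=D\Phi^TD\Phi$ satisfies $g_{in}=\delta_{in}$. Put $J=\sqrt{\det g}$. For $y_n>0$, the function $\tilde u=u\circ\Phi$ solves \eqref{var} with $A=J^{2/p}g^{-1}$ and source $\tilde f=J\,f\circ\Phi$.

Extend $A$ evenly in $y_n$, and extend $\tilde u$ and $\tilde f$ oddly. Then $A$ is Lipschitz and \eqref{var} holds across $\{y_n=0\}$. Indeed, the even part of a test function contributes zero to both sides, and the odd part vanishes on $\{y_n=0\}$.

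When $\n v$ is multiplied by an invertible matrix $M$, the field $U_v$ is replaced by $\mathcal T_M(U_v)$, where $\mathcal T_M(\xi)=(|M\xi|/|\xi|)^{\theta-1}M\xi$. This map is $1$-homogeneous and smooth for $\xi\ne0$. Hence, for $M,M'$ in a compact set of invertible matrices,
\begin{equation}\label{TM}
|\mathcal T_M(\xi)-\mathcal T_{M'}(\eta)|\le C|\xi-\eta|+C|M-M'||\xi| .
\end{equation}

\subsection{Constant sources}
We use two known estimates. First, if $v$ solves \eqref{var} with a constant source $\kappa$ in a ball $B$ of radius $\rho\le\rho_*$, then
\begin{equation}\label{sup}
\sup_{\frac78B}|\n v|\le C\fint_B|\n v|+C(\rho|\kappa|)^{1/m}.
\end{equation}
This is a special case of \cite[Theorem 1.1]{DM}. Here $\rho_*\in(0,1]$ depends only on $n,p$ and the bounds for $A$, and there is no restriction on $\rho$ if $A$ is constant. The second estimate is the following.

\begin{theorem}[Lee and Oh {\cite[Theorems 1.1 and 1.2]{LO}}]\label{LO}
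Let $n\ge2$ and $p>2$. There are $\alpha\in(1/m,1)$ and $C=C(n,p)$ such that every weak solution $v\in W^{1,p}(B_1)$ of $-\Delta_pv=f\in L^\infty(B_1)$ satisfies
\[
\|v\|_{C^{1,1/m}(B_{1/2})}\le C\big(\|v\|_{L^p(B_1)}+\|f\|_{L^\infty(B_1)}^{1/m}\big).
\]
If $f=0$, then also $[\n v]_{C^{0,\alpha}(B_{1/2})}\le C\|v\|_{L^\infty(B_1)}$.
\end{theorem}

A H\"older bound for the gradient gives a pointwise bound for the Hessian.

\begin{lemma}\label{resc}
Let $u$ solve \eqref{EQ} with $f$ H\"older continuous on $\overline\Omega$, and suppose that $\n u\in C^{0,\beta}(\overline\Omega)$ with $\beta\le1/m$. Then $u\in C^2(\Omega\setminus Z_u)$ and
\[
|D^2u|\le C|\n u|^{1-1/\beta}\quad\text{in }\Omega\setminus Z_u .
\]
The same holds in $B_{1/2}$ for a local solution in $B_{3/4}$, and then any $\beta\in(0,1)$ is allowed if $f=0$. The constant depends on $u$ and $f$ only through the two H\"older norms.
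\end{lemma}

\begin{proof}
Let $w_0=|\n u(x_0)|>0$ and $\rho=c\,w_0^{1/\beta}$, with $c$ so small that $\rho\le1/4$ and $[\n u]_\beta\,\rho^\beta\le w_0/2$. Consider
\begin{equation}\label{uhat}
\hat u(y)=\frac{u(x_0+\rho y)-u(x_0)}{\rho w_0},\qquad y\in B_1\cap\rho^{-1}(\Omega-x_0).
\end{equation}
Then $\frac12\le|\n\hat u|\le\frac32$ and $[\n\hat u]_\beta\le\frac12$. The new source is $c\,w_0^{1/\beta-m}f(x_0+\rho y)$, whose H\"older norm is bounded. The rescaled boundaries are uniformly smooth, and $\hat u$ is constant on them.

By difference quotients, $\hat u\in W^{2,2}_{\rm loc}$. So $\hat u$ solves a uniformly elliptic equation in nondivergence form with H\"older coefficients. Interior and boundary Schauder theory \cite[Chapter 6 and Theorem 9.19]{GT} gives $|D^2\hat u(0)|\le C$, that is, $|D^2u(x_0)|\le Cw_0/\rho$.
\end{proof}

\begin{lemma}\label{model}
There are $\e_1,C>0$, depending on $n,p,\theta$, with the following properties. Let $-\Delta_pv=\kappa\in\R$ in $B_1$, let $\Lambda(v,B_1)=1$, and write $E=E(v,B_1)$.
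\begin{itemize}
\item[(a)] $\|\n v\|_{C^{0,1/m}(B_{3/4})}\le C$, and $|\n v|^{p-2}|D^2v|\le C$ in $B_{1/2}\setminus Z_v$.
\item[(b)] If $E\le\e_1$, then $|U_v-(U_v)_{B_1}|+|D^2v|+|D^3v|\le CE$ in $B_{1/2}$.
\item[(c)] If $\kappa=0$, then $E(v,B_\tau)\le C\tau^{\beta_0}E$ for $0<\tau\le\frac12$, where $\beta_0=\min\{1,\theta\alpha\}>\theta/m$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $M=\sup_{B_{7/8}}|\n v|$. Testing the equation with a cutoff function gives $|\kappa|\le C\int_{B_{7/8}}|\n v|^m\le CM^{m-1}$. By \eqref{sup}, $M\le C(1+M^{1-1/m})$. Hence $M$ and $\kappa$ are bounded. Now apply Theorem \ref{LO} on a covering of $B_{3/4}$, and then Lemma \ref{resc}.

(b) Let $V_\theta(\xi_0)=(U_v)_{B_1}$, so that $1-E\le|\xi_0|^\theta\le1$. By the equicontinuity in (a), $|\n v-\xi_0|\le\frac14$ in $B_{3/4}$ if $\e_1$ is small. There the equation is uniformly elliptic, and $v$ is smooth with uniform interior bounds. Each component $h$ of $\n v-\xi_0$ solves the linear equation $\dv(DV_m(\n v)\n h)=0$. Therefore $\|h\|_{C^2(B_{1/2})}\le C\|h\|_{L^1(B_{3/4})}\le CE$.

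(c) If $E\le\e_1$, use (b). Otherwise, Theorem \ref{LO} and Lemma \ref{resc} with $\beta=\alpha$ show that $V_{1/\alpha}(\n v)$ has bounded Lipschitz norm in $B_{1/2}$. Thus $U_v=V_{\theta\alpha}(V_{1/\alpha}(\n v))$ is bounded in $C^{0,\beta_0}(B_{1/2})$, and $E(v,B_\tau)\le C\tau^{\beta_0}\le C\e_1^{-1}\tau^{\beta_0}E$.
\end{proof}

\subsection{Comparison estimates}
The next lemma uses the test functions of Boccardo and Gallou\"et \cite{BG}. Linearized estimates such as (ii) and (iii) go back to \cite{KM,AKM}.

\begin{lemma}\label{comp}
Let $u,v$ solve \eqref{var} in a ball $B$ of radius $\rho$, with sources $f_1,f_2\in L^1(B)$, and let $z=u-v\in W^{1,p}_0(B)$. Put $F=\rho\fint_B|f_1-f_2|$. Then, for all $\lambda,\e>0$,
\begin{itemize}
\item[(i)] $\displaystyle\fint_B|\n z|^m\le CF$;
\item[(ii)] $\displaystyle\fint_B|\n z|\le C\lambda^{1-m}F+CF^{1/m}\Big(\frac{|B\cap\{|\n u|<\lambda\}|}{|B|}\Big)^{1-1/m}$;
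\item[(iii)] $\displaystyle\fint_B|U_u-U_v|\le\e E(u,B)+C_\e F^{\theta/m}$.
\end{itemize}
Estimate {\rm(i)} also holds with $\Omega$ in place of $B$, with $\rho=1$ and $C$ depending on $\Omega$.
\end{lemma}

\begin{proof}
By scaling, let $\rho=1$. For $k>0$ put $\omega=(1+|z|/k)^{\mu}$, where $\mu=\frac n{n-1}$. Test both equations with $\int_0^z(1+|t|/k)^{-\mu}dt$, whose modulus is at most $(n-1)k$. By \eqref{struct},
\begin{equation}\label{energy}
\fint_B(|\n u|+|\n v|)^{p-2}\frac{|\n z|^2}{\omega}\le CFk .
\end{equation}

For (i), take $k=(\fint|\n z|^m)^{1/m}$. The Sobolev inequality gives $\fint\omega^m\le C$. By H\"older's inequality,
\[
k^m\le\Big(\fint\frac{|\n z|^p}\omega\Big)^{m/p}\Big(\fint\omega^m\Big)^{1/p}\le C(Fk)^{m/p},
\]
which is (i).

For (ii), take $k=\fint|\n z|$, so that $\fint\omega\le C$. By \eqref{energy} and the Cauchy--Schwarz inequality, the set $\{|\n u|\ge\lambda\}$ contributes at most $C(\lambda^{1-m}Fk)^{1/2}$ to $k$. On its complement use H\"older's inequality and (i). Young's inequality then gives (ii).

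For (iii), the case $\Lambda(u,B)=0$ follows from (i). Otherwise normalize $\Lambda(u,B)=1$. We have
\[
|U_u-U_v|\le C|\n u|^{\theta-1}|\n z|+C|\n z|^\theta
\le C|\n z|+\e\big||U_u|-1\big|+C_\e|\n z|^\theta .
\]
The last two terms have mean at most $2\e E+C_\e F^{\theta/m}$. If $F\ge1$, then $\fint|\n z|\le CF^{\theta/m}$ by (i). If $F<1$, then (ii) with $\lambda=2^{-1/\theta}$ and \eqref{cheb} give
\[
\fint|\n z|\le CF+CF^{1/m}E^{1-1/m}\le\e E+C_\e F\le\e E+C_\e F^{\theta/m}.\qedhere
\]
\end{proof}

\begin{proposition}[Excess decay]\label{decay}
There are $\beta>\theta/m$, $\tau\in(0,\frac14)$ and $C$ such that every solution of \eqref{var} in a ball $B$ of radius $\rho\le\rho_*$ satisfies
\[
E(u,\tau B)\le\tau^\beta E(u,B)+C\Big(\rho\fint_B|f|\Big)^{\theta/m}+C\rho\,\Lambda(u,B).
\]
\end{proposition}

\begin{proof}
Let $v\in u+W^{1,p}_0(B)$ solve $\dv\mathcal A(x,\n v)=0$. Let $v_0\in v+W^{1,p}_0(\frac12B)$ solve $\dv\mathcal A(x_0,\n v_0)=0$, where $x_0$ is the centre of $B$. We claim that
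\begin{equation}\label{freeze}
\fint_{\frac12B}|U_v-U_{v_0}|\le\e E(v,B)+C_\e\,\rho\,\Lambda(v,B).
\end{equation}
We may assume $\Lambda(v,B)=1$. Then $|\n v|\le C$ in $\frac12B$ by \eqref{sup}. Testing with $z=v-v_0$ and using both lines of \eqref{struct}, we find
\[
\fint_{\frac12B}(|\n v|+|\n v_0|)^{p-2}|\n z|^2\le C\rho^2 .
\]
In particular $\fint|\n z|^p\le C\rho^2$. Also $|U_v-U_{v_0}|\le C(|\n z|+|\n z|^p)$. The set $\{|U_v|\ge\frac12\}$ contributes at most $C\rho$ to $\fint|\n z|$. On its complement, use $|\n z|\le\e+C_\e|\n z|^p$ and \eqref{cheb}. This proves \eqref{freeze}.

Write $E=E(u,B)$ and $R=(\rho\fint_B|f|)^{\theta/m}+\rho\Lambda(u,B)$. Lemma \ref{comp}(iii) and \eqref{freeze} give $\fint_{\frac12B}|U_u-U_{v_0}|\le\e E+C_\e R$ for every $\e\in(0,1)$. A linear change of variables makes $v_0$ $p$-harmonic, so by \eqref{TM} the decay in Lemma \ref{model}(c) holds for $v_0$. Thus
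\[
E(u,\tau B)\le C\tau^{\beta_0}E+C\tau^{-n}(\e E+C_\e R).
\]
Fix $\beta\in(\theta/m,\beta_0)$, then choose $\tau$, and finally $\e$.
\end{proof}

\subsection{On second derivatives}
The following is a level set version of the weighted estimate in \cite{DS}. The level $t$ is allowed to depend on $x$, which will be useful for $p=3$. Outside $Z_u$ we write
\[
w=|\n u|,\qquad\nu=\n u/w,\qquad P=I-\nu\otimes\nu,\qquad H=D^2u .
\]

\begin{lemma}[Weighted Hessian estimate]\label{weighted}
Let $O$ be a bounded smooth domain. Let $u\in C^1(O)\cap C^2(O\setminus Z_u)$ solve $-\Delta_pu=f\in W^{1,1}(O)$, and assume $w^{p-2}|H|\le K$ in $O\setminus Z_u$. Then, for every positive $t\in C(\overline O)\cap W^{1,2}(O)$,
\[
\int_{\{w\ge t\}}w^{p-3}|PH|^2+\int_{\{0<w<t\}}\frac{w^{p-2}}t|H|^2
\le C(p,O)\Big(K+\int_O|\n f|+\int_Ot^{p-3}|\n t|^2\Big).
\]
\end{lemma}

\begin{proof}
Let $V=V_m(\n u)$. Outside $Z_u$ we have $DV=w^{p-2}aH$, where $a=I+(p-2)\nu\otimes\nu$ satisfies $I\le a\le mI$. For $X\in C_c^\infty(O\setminus Z_u;\R^n)$, integration by parts gives
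\begin{equation}\label{lin}
\int\tr(DV\,DX)=\int\dv V\,\dv X=\int\n f\cdot X .
\end{equation}
By mollification this holds for bounded $X\in W^{1,2}$ with compact support in $O\setminus Z_u$.

Take $X=\eta\psi\nu$, where $\eta\in C_c^\infty(O;[0,1])$ and
\[
\psi=\min\Big\{1,\frac{(w-\e)_+}{t-\e}\Big\},\qquad 0<\e<\tfrac12\min t .
\]
Since $D\nu=PH/w$ and $H\nu=\n w$,
\[
\tr\big(DV\,D(\psi\nu)\big)=w^{p-2}\Big(\frac\psi w\tr(aHPH)+\n\psi\cdot a\n w\Big),
\]
and $\tr(aHPH)\ge|PH|^2$. The gradient of $\psi$ vanishes almost everywhere outside $\{\e<w<t\}$. On that set,
\[
\n\psi\cdot a\n w=\frac{(\n w-\psi\n t)\cdot a\n w}{t-\e}\ge\frac{|\n w|^2}{2t}-\frac{m|\n t|^2}{t}.
\]
The term of \eqref{lin} containing $\n\eta$ is bounded by $CK\int|\n\eta|$. Let $\eta\uparrow1$ with $\int|\n\eta|\le C(O)$, and then let $\e\to0$. Fatou's lemma and the identity $|H|^2=|PH|^2+|\n w|^2$ complete the proof.
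\end{proof}

\subsection{Proof of Proposition \ref{two}}
The source is H\"older continuous by Morrey's theorem, and $\n u$ is bounded. Apply Proposition \ref{decay} with $\theta=1$, to $u$ in the interior and to $\tilde u$ near the boundary. It gives
\[
E(\tau B)\le\tau^\beta E(B)+C\rho^{1/m},\qquad\beta>1/m .
\]
Iterating, we obtain $E(B)\le C\rho^{1/m}$. Campanato's criterion then shows that $\n u\in C^{0,1/m}(\overline\Omega)$. Lemma \ref{resc} gives the first bound in \eqref{twoest}. Lemma \ref{weighted}, with $O=\Omega$ and $t$ constant, gives the second. \qed

\section{Proof of Theorem \ref{main1}}\label{pf1}

We first combine the two bounds in \eqref{twoest}.

\begin{lemma}\label{inter}
Let $\theta\ge1$ and $m/2<\theta<m$, and put $q_\theta=\frac m{m-\theta}>2$. Suppose that $u\in C^1(\overline O)\cap C^2(O\setminus Z_u)$ satisfies \eqref{twoest} in a bounded domain $O$. Then $U_u\in W^{1,q}(O)$ for $2\le q<q_\theta$, and for all $t,\lambda>0$,
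\begin{equation}\label{small}
\int_{\{w<t\}}|DU_u|^q\le Ct^{m-q(m-\theta)},\qquad |\{|DU_u|>\lambda\}|\le C\lambda^{-q_\theta}.
\end{equation}
The constants depend only on $n,p,\theta,q$ and the constant in \eqref{twoest}.
\end{lemma}

\begin{proof}
Outside $Z_u$ we have $|DU_u|\le Cw^{\theta-1}|H|\le Cw^{\theta-m}$. Hence
\[
|DU_u|^q\le Cw^{(q-2)(\theta-m)}w^{2\theta-2}|H|^2=Cw^{m-q(m-\theta)-1}\,w^{p-2}|H|^2 .
\]
Integrate over the sets $\{2^{-j-1}t\le w<2^{-j}t\}$, use the second bound in \eqref{twoest}, and sum over $j\ge0$. The series converges because $q<q_\theta$. This proves the first estimate, and $U_u\in W^{1,q}(O)$ by the fact recalled at the beginning of Section \ref{prel}.

Next, $\{|DU_u|>\lambda\}\subset\{w<t\}$ for $t=(C/\lambda)^{1/(m-\theta)}$. By the case $q=2$, the measure of the first set is at most $C\lambda^{-2}t^{2\theta-m}=C\lambda^{-q_\theta}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
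For $2<p<3$, apply Proposition \ref{two} and Lemma \ref{inter} with $\theta=1$.

Let $p=3$, and put $g=f/w$ in $\Omega\setminus Z_u$. The equation reads $\tr(PH)+2H\nu\cdot\nu=-g$, so
\begin{equation}\label{Hg}
|g|\le C|H|,\qquad |H|\le C(|PH|+|g|).
\end{equation}
Lemma \ref{weighted} with a constant level $t\to0$ gives $PH\in L^2(\Omega\setminus Z_u)$.

Now let $\lambda\ge1$ and take $t=(|f|+\delta)/\lambda$. Then $\int|\n t|^2\le\int|\n f|^2<\infty$, since $r_0>2$. Letting $\delta\to0$ in Lemma \ref{weighted} and using \eqref{Hg}, we get
\[
C\ge\int_{\{|g|>\lambda\}}\frac\lambda{|g|}|H|^2\ge c\lambda^2|\{|g|>\lambda\}| .
\]
Thus $g$ belongs to weak $L^2$ on $\Omega\setminus Z_u$, and by \eqref{Hg} so does $H$. Its extension by zero is the weak Hessian of $u$.
\end{proof}

\section{Sources of fractional smoothness}\label{frac}

In this section the exponents are those of Theorem \ref{main2}. The condition $sr<1$ is equivalent to $q<q_\theta$. We assume $f\in C^\infty(\overline\Omega)$ and prove estimates with constants independent of $f$.

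Write $U=U_u$. Let $E(x,\rho)$ and $\Lambda(x,\rho)$ denote $E(u,\cdot)$ and $\Lambda(u,\cdot)$ computed on $B_\rho(x)\cap\Omega$. For a ball $B=B_\rho(x)\subset\Omega$, put
\[
G(x,\rho)=\Big(\rho\fint_B|f-(f)_B|\Big)^{\theta/m},
\]
and let $v_B\in u+W^{1,p}_0(B)$ solve $-\Delta_pv_B=(f)_B$. Under the scaling $u\mapsto k\rho^{-1}u(x+\rho\,\cdot)$, the three quantities $E,\Lambda,G$ are all multiplied by $k^\theta$.

We fix a small number $\e_0=\e_0(n,p,\theta)>0$, to be specified in the next subsection. Suppose that $E\le\e_0\Lambda$ and $G\le\e_0\Lambda$ on $B$. Then $|(U)_B|\ge(1-\e_0)\Lambda$. By Lemma \ref{comp}(iii), $\fint_B|U-U_{v_B}|\le C(E+G)$. So Lemma \ref{model}(b) applies to $v_B$, and in $\frac12B$ we have
\begin{equation}\label{nondeg}
|U_{v_B}-(U)_B|\le C\e_0\Lambda,\qquad
\rho|D^2v_B|+\rho^2|D^3v_B|\le C\Lambda^{\frac1\theta-1}(E+G).
\end{equation}

\subsection{Nondegenerate balls}
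We first prove a pointwise Schauder estimate. As in \cite{Wa}, we add up the differences between consecutive comparison functions.

\begin{proposition}\label{point}
Let $x\notin Z_u$, $\rho_0<d(x)$ and $\rho_j=4^{-j}\rho_0$. Suppose that, for some $\Gamma\ge0$ and all $j\ge0$,
\[
E(x,\rho_j)\le\e_0\Lambda(x,\rho_j),\qquad G(x,\rho_j)\le\Gamma\rho_j\le\e_0\Lambda(x,\rho_j).
\]
If $\e_0$ is small enough, then $|DU(x)|\le C\big(E(x,\rho_0)/\rho_0+\Gamma\big)$.
\end{proposition}

\begin{proof}
Normalize $\rho_0=1$ and $\Lambda(x,1)=1$, and put $\delta=E(x,1)+\Gamma\le2\e_0$. Let $B_j=B_{\rho_j}(x)$, $v_j=v_{B_j}$ and $\lambda_j=\Lambda(x,\rho_j)^{1/\theta}$. Since
\begin{equation}\label{means}
|(U)_{B_{j+1}}-(U)_{B_j}|\le4^n\e_0\lambda_j^\theta,
\end{equation}
we have $|\lambda_{j+1}/\lambda_j-1|\le C\e_0$. For small $\e_0$ it follows that $\lambda_j^{1-m}\le\rho_j^{-s/2}$.

Let $j\ge1$. By \eqref{nondeg}, $|\n v_{j-1}|\ge\lambda_j/2$ in $B_j$. Lemma \ref{comp}(i) on $B_{j-1}$ therefore gives
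\[
|B_j\cap\{|\n u|<\lambda_j/4\}|\le C\lambda_j^{-m}(\Gamma\rho_j)^{1+s}|B_j| .
\]
Inserting this in Lemma \ref{comp}(ii) on $B_j$, we obtain
\begin{equation}\label{kj}
k_j:=\fint_{B_j}|\n u-\n v_j|\le C\lambda_j^{1-m}(\Gamma\rho_j)^{1+s}\le C\delta\rho_j^{1+s/2}.
\end{equation}

By \eqref{nondeg} and \eqref{means}, in $\frac12B_{j+1}$ both $\n v_j$ and $\n v_{j+1}$ lie within $\lambda_j/4$ of one vector of length at least $\lambda_j/2$. The difference $h=v_j-v_{j+1}$ solves there $\dv(b\n h)=\text{const}$, with
\[
b=\lambda_j^{2-p}\int_0^1DV_m\big(t\n v_j+(1-t)\n v_{j+1}\big)\,dt .
\]
This matrix is uniformly elliptic, and $\rho_j|Db|+\rho_j^2|D^2b|\le C$ by \eqref{nondeg}. Testing with a cutoff function bounds the constant on the right by $C\rho_j^{-1}\fint_{\frac12B_{j+1}}|\n h|$. Linear interior estimates then give
\[
\sup_{B_{j+2}}|D^2h|\le C\rho_j^{-1}\fint_{\frac12B_{j+1}}|\n h|\le C\rho_j^{-1}(k_j+k_{j+1})\le C\delta\rho_j^{s/2}.
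\]
Also $\sup_{B_2}|D^2v_1|\le C\delta$ by \eqref{nondeg}. Summing, $\sup_{B_{j+1}}|D^2v_j|\le C\delta$ for all $j\ge1$. Together with \eqref{kj}, this yields
\[
\fint_{B_{j+1}}|\n u-(\n u)_{B_{j+1}}|\le C\delta\rho_j .
\]
Summation in $j$ gives $|\n u(x)|\le C$. Since $u$ is $C^2$ near $x$, dividing by $\rho_j$ and letting $j\to\infty$ gives $|D^2u(x)|\le C\delta$. Hence $|DU(x)|\le C\delta$.
\end{proof}

\subsection{Degenerate balls}
From now on $\e_0$ is fixed. We keep track of the excess only on the balls where the first hypothesis of Proposition \ref{point} fails. Set
\[
Y(x,\rho)=\begin{cases}E(x,\rho)/\rho&\text{if }E(x,\rho)>\e_0\Lambda(x,\rho),\\0&\text{otherwise.}\end{cases}
\]
Unlike $E/\rho$, this quantity contracts in $L^q$ when the radius decreases.

\begin{proposition}\label{pack}
There are an integer $N\ge1$ and a constant $C$ such that, with $\sigma=4^{-N}$, for $\rho<d(x)$,
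\[
\fint_{B_{\rho/4}(x)}Y(y,\sigma\rho)^q\,dy\le\frac12Y(x,\rho)^q+C\Big(\frac{G(x,\rho)}\rho\Big)^q .
\]
\end{proposition}

\begin{proof}
There is nothing to prove if $\Lambda(x,\rho)=0$. So let $x=0$, $\rho=1$ and $\Lambda(0,1)=1$. We choose $\sigma$ first, and then a number $\delta\in(0,\e_0)$.

If $G(0,1)\ge\delta$, the claim follows from the trivial bound $Y(y,\sigma)\le2\sigma^{-n-1}$. Assume therefore $G(0,1)<\delta$, and let $v=v_{B_1}$. By Lemma \ref{comp}(iii),
\[
\fint_{B_1}|U-U_v|\le\eta(\delta):=\inf_{\e>0}(2\e+C_\e\delta),
\]
and $\eta(\delta)\to0$ as $\delta\to0$. On a ball $B'=B_\sigma(y)$ with $y\in B_{1/4}$, replacing $u$ by $v$ changes $E$ and $\Lambda$ by at most $2\sigma^{-n}\eta(\delta)$.

\emph{Case 1: $E(0,1)\le\e_0$.} By \eqref{nondeg}, $E(v,B')\le C\e_0\sigma$ and $\Lambda(v,B')\ge\frac12$. If $\sigma$ and then $\delta$ are small, it follows that $E(y,\sigma)\le\e_0\Lambda(y,\sigma)$. So $Y(y,\sigma)=0$.

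\emph{Case 2: $E(0,1)>\e_0$.} Now $Y(0,1)>\e_0$. By definition, $Y(y,\sigma)\le\frac2\sigma\big(E(y,\sigma)-\frac{\e_0}2\Lambda(y,\sigma)\big)_+$. Hence
\begin{equation}\label{Yv}
Y(y,\sigma)\le\frac2\sigma\Big(E(v,B')-\frac{\e_0}2\Lambda(v,B')\Big)_++C\sigma^{-n-1}\eta(\delta).
\end{equation}
We may assume $\frac12\le\Lambda(v,B_1)\le2$. By Lemma \ref{model}(a), the oscillation of $U_v$ on $B'$ is at most $C\sigma^{1/m}$. If the bracket in \eqref{Yv} is positive, then $|U_v|\le C\sigma^{1/m}$ throughout $B'$. In other words, $|\n v|<t_\sigma:=C\sigma^{1/(m\theta)}$ on $B'$.

By Lemmas \ref{model}(a) and \ref{weighted}, $v$ satisfies \eqref{twoest} in $B_{1/2}$ with a uniform constant. So Lemma \ref{inter} applies to $v$. By the Poincar\'e inequality, the first term in \eqref{Yv} is at most
\[
C\fint_{B'}|DU_v|\,\chi_{\{|\n v|<t_\sigma\}} .
\]
Let $q_1=\max\{2,q\}<q_\theta$. Averaging does not increase $L^{q_1}$ norms, so \eqref{small} gives
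\[
\Big(\fint_{B_{1/4}}Y(y,\sigma)^q\,dy\Big)^{1/q}\le C\,t_\sigma^{\frac m{q_1}-(m-\theta)}+C\sigma^{-n-1}\eta(\delta).
\]
The exponent of $t_\sigma$ is positive. Choose $\sigma$ and then $\delta$ so that the right-hand side is at most $\e_0/2$.
\end{proof}

\subsection{Balls near the boundary}
From now on let $\rho_j=4^{-j}\operatorname{diam}\Omega$, $\bar q=\frac{nq}{n-1}$, and
\[
T_j=\int_{\{d\le4\rho_j\}}\Big(\frac{E(x,\rho_j)}{\rho_j}\Big)^qdx .
\]

\begin{proposition}\label{bdry}
$\displaystyle\sum_{j\ge0}T_j\le C\|f\|_{W^{s,r}(\Omega)}^r+C\|U\|_{L^{\bar q}(\Omega)}^q$.
\end{proposition}

\begin{proof}
Any fixed number of terms is bounded by $C\|U\|_{L^1}^q$. It therefore suffices to treat small radii in one of finitely many charts from Subsection \ref{refl}, with $y'$ ranging over a compact set $K$.

Let $\tilde E(y',\rho)$ and $\tilde\Lambda(y',\rho)$ refer to $\tilde u$ and the ball $B_\rho((y',0))$. If $x=\Phi(y',y_n)$ with $0<y_n\le4\rho$, then \eqref{TM} gives, for a fixed constant $L$,
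\[
E(x,\rho)\le C\tilde E(y',L\rho)+C\rho\,\tilde\Lambda(y',L\rho).
\]
Put
\[
e(\rho)^q=\rho^{1-q}\int_K\tilde E(y',\rho)^q\,dy',\qquad
b(\rho)^q=\int_{\{d<\rho\}}\big(\rho^{-sr}|f|^r+|U|^q\big).
\]
Since $q\theta/m=r$ and $q-r=sr$, Jensen's inequality and Fubini's theorem give
\[
\rho^{1-q}\int_K\Big(\rho\fint_{B_\rho((y',0))}|\tilde f|\Big)^{q\theta/m}dy'+\rho\int_K\tilde\Lambda(y',\rho)^q\,dy'\le Cb(\rho)^q .
\]
So the chart contributes at most $Ce(L\rho_j)^q+Cb(L\rho_j)^q$ to $T_j$. Moreover, Proposition \ref{decay} yields
\[
e(\tau\rho)\le\tau^{\beta+\frac1q-1}e(\rho)+Cb(\rho).
\]
The exponent of $\tau$ is positive, because $\beta>\theta/m$ and $1/q>1-\theta/m$. For a fixed small $R$ it follows that
\[
\sum_{i\ge0}e(\tau^iR)^q\le Ce(R)^q+C\sum_{i\ge0}b(\tau^iR)^q .
\]
Here $e(R)\le C\|U\|_{L^1}$. Summing a geometric series for the term with $f$, and using H\"older's inequality for the term with $U$, we find
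\[
\sum_{i\ge0}b(\tau^iR)^q\le C\int_\Omega\frac{|f|^r}{d^{sr}}+C\|U\|_{L^{\bar q}}^q .
\]
Since $sr<1$, the fractional Hardy inequality \cite[Theorem 1.4.4.3]{Gr} bounds the last integral by $C\|f\|_{W^{s,r}}^r$. Finally, $e(\rho)\le Ce(\rho')$ and $b(\rho)\le Cb(\rho')$ whenever $\tau\rho'\le\rho\le\rho'$. This allows us to pass from the radii $\tau^iR$ to the radii $L\rho_j$.
\end{proof}

\section{Proof of Theorem \ref{main2}}\label{pf2}

\begin{proof}[Proof of Theorem \ref{main2}]
Assume first that $f\in C^\infty(\overline\Omega)$. Then $U\in W^{1,q}(\Omega)$ by Proposition \ref{two} and Lemma \ref{inter}, and $DU=0$ almost everywhere on $Z_u$. Put
\[
S_j=\int_{\{d>\rho_j\}}Y(x,\rho_j)^q\,dx,\qquad
R_j=\int_{\{d>\rho_j\}}\Big(\frac{G(x,\rho_j)}{\rho_j}\Big)^qdx .
\]
We have
\[
\Big(\frac{G(x,\rho)}\rho\Big)^q\le C\rho^{-sr}\fint_{B_\rho(x)}|f(y)-f(x)|^r\,dy,
\]
and therefore $\sum_jR_j\le C\|f\|_{W^{s,r}}^r$.

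Integrate the inequality of Proposition \ref{pack} over $\{d>\rho_j\}$. By Fubini's theorem, this bounds the part of $S_{j+N}$ where $d>2\rho_j$. On the remaining part, $Y(x,\rho_{j+N})\le CE(x,\rho_j)/\rho_j$. Thus
\[
S_{j+N}\le\tfrac12S_j+CR_j+CT_j .
\]
Each $S_j$ is finite, and $S_j\le C\|U\|_{L^1}^q$ for $j<N$. Adding these inequalities and using Proposition \ref{bdry}, we get
\begin{equation}\label{sum}
\sum_{j\ge0}(S_j+R_j+T_j)\le C\|f\|_{W^{s,r}}^r+C\|U\|_{L^{\bar q}}^q .
\end{equation}

Now let $x\in\Omega\setminus Z_u$. Let $i$ be the index with $\rho_i<d(x)\le4\rho_i$, and let
\[
\Gamma=\sup_{j\ge i}\frac{G(x,\rho_j)}{\rho_j},
\]
which is finite because $f$ is smooth. Call an index $j\ge i$ \emph{bad} if
\[
\max\{E(x,\rho_j),\Gamma\rho_j\}>\e_0\Lambda(x,\rho_j).
\]
Since $U$ is continuous and $U(x)\ne0$, there are only finitely many bad indices. If there are none, apply Proposition \ref{point} with initial radius $\rho_i$. Otherwise let $l$ be the last bad index, and apply it with initial radius $\rho_{l+1}$. In that case, since $E\le2\Lambda$,
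\[
\frac{E(x,\rho_{l+1})}{\rho_{l+1}}\le C\frac{E(x,\rho_l)}{\rho_l}\le C\big(Y(x,\rho_l)+\Gamma\big).
\]
In both cases,
\[
|DU(x)|^q\le C\Big(\frac{E(x,\rho_i)}{\rho_i}\Big)^q+C\sum_{j\ge i}\Big[Y(x,\rho_j)^q+\Big(\frac{G(x,\rho_j)}{\rho_j}\Big)^q\Big].
\]
Integrating in $x$ and using \eqref{sum}, we arrive at
\[
\|DU\|_{L^q}\le C\|f\|_{W^{s,r}}^{\theta/m}+C\|U\|_{L^{\bar q}} .
\]

Since $q>1$, the embedding $W^{1,q}(\Omega)\subset L^{\bar q}(\Omega)$ is compact. Hence $\|U\|_{L^{\bar q}}\le\e\|DU\|_{L^q}+C_\e\|U\|_{L^1}$. Lemma \ref{comp}(i) on $\Omega$, with $v=0$, gives $\|U\|_{L^1}\le C\|f\|_{L^1}^{\theta/m}$. This proves \eqref{CZ} for smooth $f$.

In general, choose $f_k\in C^\infty(\overline\Omega)$ converging to $f$ in $W^{s,r}(\Omega)$, and let $u_k$ be the corresponding solutions. By Lemma \ref{comp}(i), $\n u_k\to\n u$ in $L^m(\Omega)$, so $U_{u_k}\to U$ in $L^1(\Omega)$. Estimate \eqref{CZ} passes to the limit by weak lower semicontinuity. The last assertion of the theorem is the case $\theta=1$.
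\end{proof}

\section{Proof of Propositions \ref{sharp} and \ref{sing}}

\begin{proof}[Proof of Proposition \ref{sharp}]
(i) By uniqueness $u$ is radial. By Rolle's theorem $u'(a)=0$ at some interior radius $a$, and then
\[
|u'|^{p-2}u'(\rho)=\frac{a^n-\rho^n}{n\rho^{n-1}} .
\]
Near the sphere $|x|=a$, $|DU_u|$ is comparable to $\big||x|-a\big|^{-s/(1+s)}$, which is not in $L^{1+1/s}$.

For (ii) and (iii) we superpose small bumps; see \cite{BS,We} for related examples. Let $0\ne\varphi\in C_c^\infty((\frac14,\frac34))$ be odd about $\frac12$, and put
\[
\phi(x)=\int_0^{|x|}|\varphi|^{1/m}\operatorname{sign}\varphi .
\]
Then $\phi\in C^1_c(B_1)$, and $g=-\Delta_p\phi=-\dv(\varphi(|x|)x/|x|)$ belongs to $C_c^\infty(B_1)$. Take disjoint balls $B_{\ell_i}(x_i)$ in a compact subset of $\Omega$ and a bounded sequence $a_i>0$. The functions
\[
u=\sum_i\ell_i(a_i\ell_i)^{1/m}\phi\Big(\frac{x-x_i}{\ell_i}\Big),\qquad
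f=\sum_ia_i\,g\Big(\frac{x-x_i}{\ell_i}\Big)
\]
satisfy \eqref{EQ}, because the series converge in $C^1$ and in $L^1$ respectively.

If $U_u\in W^{1,q}(\Omega)$, the Poincar\'e inequality on each ball gives the first estimate below. The second holds for $s<1$, since at most two terms contribute to $f(x)-f(y)$:
\begin{equation}\label{bumps}
\int_\Omega|DU_u|^q\ge c\sum_i\ell_i^n(a_i\ell_i^{-s})^{q/(1+s)},\qquad
\|f\|_{W^{s,r_1}}^{r_1}\le C\sum_i\ell_i^n(a_i\ell_i^{-s})^{r_1}.
\end{equation}
Choose disjoint cubes $Q_j$ in a compact subset of $\Omega$, with $|Q_j|\le2^{-j}$. Divide $Q_j$ into equal subcubes and use the inscribed balls. Their total volume is $c_n|Q_j|$, and their common radius can be made as small as we like.

For (ii), take $a_i=\ell_i^\sigma$, so that $f\in C^{0,\sigma}_c(\Omega)$. If the radii are small enough, each $Q_j$ contributes at least $1$ to the first sum in \eqref{bumps} with $q=1$.

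For (iii), take $a_i=\ell_i^s|Q_j|^{-1/r}$ for the balls in $Q_j$, with radii so small that $a_i\le1$. The first sum in \eqref{bumps} diverges, while the second is at most $C\sum_j|Q_j|^{1-r_1/r}<\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sing}]
Here the constants may depend on $\|f\|_{L^\infty}$ and $\|\n u\|_{L^\infty}$. We first show that $\n u\in C^{0,\beta}(\overline\Omega)$ for all $\beta<1$. By Subsection \ref{refl}, it suffices to consider a solution of \eqref{var} in a ball $B=B_\rho(x_0)$ with $\rho\le1$.

Let $v\in u+W^{1,p}_0(B)$ solve $\dv\mathcal A(x_0,\n v)=0$. Put $z=u-v$ and $k=(\fint_B|\n z|^p)^{1/p}$. Testing with $z$, and using \eqref{struct} and the Poincar\'e inequality, we get
\[
\fint_B(1+|\n z|)^{p-2}|\n z|^2\le C\rho k .
\]
H\"older's inequality gives $k^2\le C\rho k(1+k)^{2-p}$, whence $k\le C\rho$. Apply \eqref{H} to $v$ after a linear change of variables. The $L^p$ mean oscillation $\omega(\rho)$ of $\n u$ on $B_\rho(x_0)$ then satisfies
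\[
\omega(\tau\rho)\le C\tau\,\omega(\rho)+C\tau^{-n/p}\rho\qquad(0<\tau<1).
\]
Iteration and Campanato's criterion prove the claim.

Next, rescale as in \eqref{uhat} around a point $x_0\notin Z_u$. The rescaled source is bounded, because $1/\beta>m$. By \cite{CM}, $V_m(\n u)\in W^{1,2}(\Omega)$ whenever $f\in L^2(\Omega)$, so $\hat u\in W^{2,2}$. The linear $L^Q$ theory \cite[Theorems 9.11, 9.13 and Lemma 9.16]{GT} gives, for every finite $Q$,
\[
\int_{\Omega\cap B_{\rho/2}(x_0)}\big(w^{1/\beta-1}|H|\big)^Q\le C\rho^n,\qquad\rho=c\,w(x_0)^{1/\beta}.
\]
By Vitali's covering lemma, $w^{1/\beta-1}H\in L^Q(\Omega\setminus Z_u)$. Also $w^{p-2}H\in L^2(\Omega\setminus Z_u)$, again by \cite{CM}. Write
\[
|H|=\big(w^{p-2}|H|\big)^\gamma\big(w^{1/\beta-1}|H|\big)^{1-\gamma},\qquad
\gamma(2-p)=(1-\gamma)\Big(\frac1\beta-1\Big).
\]
By H\"older's inequality, $H\in L^q(\Omega\setminus Z_u)$ with $\frac1q=\frac\gamma2+\frac{1-\gamma}Q$. As before, its extension by zero is the weak Hessian of $u$. Letting $\beta\to1$ and $Q\to\infty$ makes $q$ arbitrarily large.
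\end{proof}

\end{document}
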